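\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Langlands data and Aubert involution]{Langlands data and Aubert involution for arbitrary Arthur parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be any $A$-parameter of a split group $SO(2n+1,F)$ or $Sp(2n,F)$ over a $p$-adic field, and let $\pi$ be any member of its $A$-packet. We give a formula for the Langlands data of $\pi$ and of its Aubert involution $\hat\pi$. The formula is a minimum over integer-valued functions on a triangle, and we determine the minimum explicitly. It decides whether $\hat\pi$ has an $A$-parameter, and whether that parameter is symmetric to $\psi$. Ban answered these questions for base points of parameters with one nontempered summand $\rho\otimes S_k\otimes S_2$.
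\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Langlands data of the representations in the $A$-packets of a classical group, and of their Aubert involutions. Let $F$ be a $p$-adic field and let $G$ be one of the split groups $SO(2n+1,F)$, $Sp(2n,F)$. An $A$-parameter $\psi$ of $G$ determines an $L$-parameter $\phi_\psi$ and an $A$-packet $\Pi_\psi$ \cite{A}. The $A$-packet contains the $L$-packet of $\phi_\psi$. In particular it contains the \emph{base point}, the member of that $L$-packet with trivial character. As in \cite{B}, we call $\psi$ the $A$-parameter of $\pi$ if $\phi_\psi$ is the $L$-parameter $\phi_\pi$ of $\pi$.

Write $\psi^t$ for $\psi$ with its two copies of $SL(2,\mathbb C)$ interchanged. The Aubert involution \cite{Au} maps $\Pi_\psi$ onto $\Pi_{\psi^t}$ \cite{M1,X2,At1}, but it need not match the $L$-packets inside them. Three questions arise for $\pi\in\Pi_\psi$. What are the Langlands data of $\hat\pi$? Does $\hat\pi$ have an $A$-parameter? Is that parameter $\psi^t$, in which case we say that \emph{symmetry holds}? Ban and Zhang \cite{BZ} proved symmetry for generic discrete series of $SO(2n+1,F)$. Ban \cite{B} answered all three questions for the base point of
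\begin{equation}\label{ban}
\psi=\rho\otimes S_k\otimes S_2\oplus\psi_0,
\end{equation}
where $\psi_0$ is the parameter of a generic supercuspidal representation, and found that symmetry can fail.

Much has been done since. The involution of any given representation can be computed by the recursive algorithms of Atobe and M\'inguez \cite{AM1}, Lanard and M\'inguez \cite{LM}, and Bonnel \cite{Bo}. Bonnel also obtains a direct formula on a subclass of the tempered representations, and Atobe \cite{At3} has one for ladder representations. Building on M{\oe}glin's work, Atobe \cite{At1} parametrized $\Pi_\psi$ by extended multi-segments and described the involution in those terms. Passing from an extended multi-segment to Langlands data is Problem B of \cite{At1}. Xu \cite{X4} solved it for two families of parameters, and in general it is handled by recursion on the rank \cite{At1,HJLLZ}. Hazeltine, Liu and Lo \cite{HLL} identified the extended multi-segments which give the $L$-packet of $\phi_\psi$. With Zhang they proved that $\phi_\pi\ge\phi_\psi$ in the closure order for all $\pi\in\Pi_\psi$ \cite{HLLZ}.

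We give one formula that is valid for every $\psi$ and every $\pi\in\Pi_\psi$. Put $\rho(a,b)=\rho\otimes S_a\otimes S_b$, with $S_0=0$, and
\[
\partial_\rho(a,b)=\rho(a-1,b)+\rho(a+1,b)-\rho(a,b-1)-\rho(a,b+1).
\]
The representation $\pi$ is described by an integer label $\lambda_i$ on each summand $\rho(a_i,b_i)$ of good parity. We consider \emph{height functions} on the points $(a,b)$. They take the value $\lambda_i$ at $(a_i,b_i)$, they change by $\pm1$ from one column to the next, and they are reflected when they pass above a summand. Choose one for which the places $(a,b)$ where it jumps within a column have the least possible sum of ordinates $b$. The set $V_\rho$ of these places does not depend on the choice, and
\begin{equation}\label{main}
\phi_\pi=\phi_{\psi'},\qquad \psi'=\psi+\sum_\rho\sum_{(a,b)\in V_\rho}\partial_\rho(a,b)
\end{equation}
(Theorem \ref{ThL}). Here $\psi'$ is a virtual parameter, and each correction occurs at most once. The same function gives the character of the component group. The set $V_\rho$ can be read off in one pass down each column (Proposition \ref{sweep}). Formula \eqref{main} is similar in kind to the formula of Knight and Zelevinsky \cite{KZ} for $GL(n)$.

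The labels of $\hat\pi$ are given by the alternating sums
\begin{equation}\label{kappa}
\kappa_j=2(\lambda_{i_1}-\lambda_{i_2}+\dots+(-1)^{k-1}\lambda_{i_k})+(-1)^k\lambda_j ,
\end{equation}
where $i_1,\dots,i_k$ are the summands with the same $\rho$ and with $a_i<a_j$, $b_i<b_j$, listed by increasing $a_i$. Together with \eqref{main}, this answers the three questions (Theorem \ref{ThA}). For example, the base point has $\lambda_i=0$ if $b_i$ is even. If $b_i$ is odd, it has $\lambda_i=(-1)^{e}$, where $e$ counts the summands with the same $\rho$, even $b$ and smaller $a$. Let $d\in\{0,1\}$ be the parity of $a_j+b_j$. Then symmetry holds if and only if, for each $\rho$, we have $|\kappa_j-d|\le1$ and $\kappa_j$ depends only on $b_j$. For one nontempered summand and an arbitrary tempered part, there are at most three corrections, and we list them (Theorem \ref{ThO}).

The main point is \eqref{main}. To prove it, we induce $\pi$ with one Speh representation for each point of a triangle. The constituents are indexed by the height functions, and the Langlands data of each one can be found directly. The smallest of them gives the data of $\pi$. We use Arthur's classification and the calculus of extended multi-segments due to M{\oe}glin, Xu, Atobe and Hazeltine--Liu--Lo. Testing a representation by inducing it with Speh representations is an idea used, for other purposes, in \cite{AM2}. The encoding of an extended segment by one integer is also not ours; see \cite{BS}. By \cite{AM2}, our results cover all irreducible unitary representations of good parity. We obtain no formula for representations outside the $A$-packets.

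The paper is arranged as follows. Section 2 fixes notation and states the results that we quote. Section 3 bounds the parameters of the subquotients of an induced representation by means of Jacquet modules. Section 4 introduces height functions, and Section 5 proves \eqref{main}. Sections 6 and 7 treat the Aubert involution, first in general and then for one nontempered summand.

\section{Preliminaries}

\subsection{Segments and Langlands data}
Let $\nu=|\det|$. We identify a unitary supercuspidal representation $\rho$ of a general linear group with its parameter. The segment $\Sigma=[\nu^x\rho,\nu^y\rho]$ has center $(x+y)/2$, and $\delta(\Sigma)$ is the associated essentially square integrable representation \cite{Z}. A summand $\nu^j\rho\otimes S_a$ of an $L$-parameter corresponds to the segment of length $a$ and center $j$. Let $r_\phi(\Sigma)$ be the number of segments of $\phi$ which contain $\Sigma$. The function $r_\phi$ is additive in $\phi$ and determines $\phi$.

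Fix a Whittaker datum. An irreducible representation $\pi$ of $G$ is determined by its Langlands data $(\phi_\pi,\ep_\pi)$. Here $\ep_\pi$ is a sign function on the summands $\rho\otimes S_a$ of $\phi_\pi$ that are self-dual of the same type as $\phi_\pi$ \cite{A}. The representation $\pi$ is the unique irreducible subrepresentation of the standard module
\[
M(\pi)=\delta(\Sigma_1)\times\dots\times\delta(\Sigma_k)\rtimes\pi_0 .
\]
In this expression $\pi_0$ is tempered, and the $\Sigma_i$ are the segments of $\phi_\pi$ with negative center, listed by increasing center. No other subquotient of $M(\pi)$ has parameter $\phi_\pi$.

\subsection{Arthur parameters}
An $A$-parameter is a sum of representations $\rho(a,b)$ whose image lies in the dual group. We set
\[
\phi_{\rho(a,b)}=\bigoplus_{j=-(b-1)/2}^{(b-1)/2}\nu^j\rho\otimes S_a
\]
and extend $\psi\mapsto\phi_\psi$ linearly to virtual parameters. This map is injective. The Speh representation $u_\rho(a,b)$ has parameter $\phi_{\rho(a,b)}$, and its involution is $u_\rho(b,a)$.

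A summand has \emph{good parity} if it is self-dual of the same type as $\psi$. For self-dual $\rho$ this means $a+b\equiv d\pmod 2$, for a certain $d=d_\rho\in\{0,1\}$. Write $\psi=\psi_1\oplus\psi_{gp}\oplus\tilde\psi_1$, where $\psi_{gp}$ collects the summands of good parity, and let $\tau_1$ be the product of the Speh representations of $\psi_1$. The members of $\Pi_\psi$ are the representations $\tau_1\rtimes\pi_{gp}$ with $\pi_{gp}\in\Pi_{\psi_{gp}}$, and these are irreducible \cite[Proposition 8.11]{X2}.

\subsection{Extended multi-segments}
Let $\psi$ have good parity. For each $\rho$, regard the summands $\rho(a_i,b_i)$, $1\le i\le n_\rho$, as points $p_i=(a_i,b_i)$. We say that $p$ \emph{contains} $q$ if $b_p-b_q\ge|a_p-a_q|$. An order on the $p_i$ is \emph{admissible} if $p$ precedes $q$ whenever $a_q-a_p>|b_q-b_p|$. It is \emph{diagonal} if $a-b$ is weakly increasing.

An \emph{extended multi-segment} $\E$ gives, for each $\rho$, an admissible order and integer \emph{labels} $\mu_i\equiv b_i\pmod2$ with $|\mu_i|\le b_i$. We call $(p_i,\mu_i)$ a \emph{row}. It corresponds to the triple $([A_i,B_i]_\rho,l_i,\eta_i)$ of \cite{At1} by
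\begin{equation}\label{dict}
a_i=A_i+B_i+1,\qquad b_i=A_i-B_i+1,\qquad \mu_i=(-1)^{e_i}\eta_i(b_i-2l_i),
\end{equation}
where $e_i$ is the number of preceding rows with even $b$. There is also a sign condition. With $\beta=\sum b_i$ and $H=\mu_1-\mu_2+\cdots$, it reads $\prod_\rho(-1)^{(\beta-H)/2+\lfloor\beta/2\rfloor}=1$. The operations (E2), (E3) and (E5) below visibly preserve it.

For diagonal orders, Atobe defines a representation $\pi(\E)$ which is irreducible or zero. Fix a large integer $z$, and let $\pi^+(\E)$ be the representation obtained after replacing each $a_i$ by $a_i+2z$. It is defined for all admissible orders, and rows with $a=0$ may be allowed in it. We also allow rows with $b=0$ and label $0$. They are counted in $e_i$ and then deleted.

Let $s_m(x)=2m-x$. We quote the following results, rewritten by means of \eqref{dict}.

\begin{enumerate}
\item[(E1)] \cite[Theorems 3.3, 3.6]{At1} For fixed diagonal orders, the nonzero $\pi(\E)$ are the members of $\Pi_\psi$, each occurring once. We have $\pi(\E)\ne0$ if and only if $\pi^+(\E)\ne0$ and $|\mu_i-d|\le a_i$ for all rows. In that case the Langlands data of $\pi(\E)$ come from those of $\pi^+(\E)$ by replacing each $S_{a+2z}$ with $S_a$.

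\item[(E2)] \cite{X3}, \cite[\S4]{At1} Suppose $\pi^+(\E)\neq0$, and let $(p,\mu)$, $(q,\mu')$ be adjacent rows, in either order. Then
\[
|\mu-\mu'|\le\max(|a_p-a_q|,|b_p-b_q|).
\]
If $p$ contains $q$, we may \emph{exchange} the two rows, replacing $\mu$ by $s_{\mu'}(\mu)$ and keeping $\mu'$. This does not change $\pi^+(\E)$.

\item[(E3)] \cite[\S5]{At1} Suppose $\pi^+(\E)\ne0$. Let $b\ge1$ and $\theta=\pm1$. Consecutive rows $((a-1,b),m+\theta)$, $((a+1,b),m-\theta)$ may be replaced by $((a,b+1),m+2\theta)$, $((a,b-1),m)$ without changing $\pi^+(\E)$.

\item[(E4)] \cite[Proposition 10.1]{HLL} Suppose that the $a_i$ weakly increase, that $|\mu_i|\le1$, and that rows with the same $a_i$ have the same label. Then $\pi^+(\E)\ne0$ and its $L$-parameter is that of the shifted $A$-parameter. For odd $b_i$, its character takes the value $\eta_i$ on $\rho\otimes S_{a_i+2z}$.

\item[(E5)] \cite[\S4.4]{At2} If $\pi(\E)\neq0$ and $\rho(a,b)$ has good parity, then $u_\rho(a,b)\rtimes\pi(\E)=\bigoplus_m\pi(\E_m)$. Here $\E_m$ is $\E$ with two adjacent rows $((a,b),m)$ inserted so that the order stays diagonal.

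\item[(E6)] \cite[Theorem 6.2]{At1} If $\pi(\E)\ne0$, its Aubert involution is $\pi(\hat\E)$. To form $\hat\E$, reverse the order and replace $(a_i,b_i)$ by $(b_i,a_i)$. Replace $\mu_i$ by $(-1)^{n_\rho-1}\mu_i$ if $d=0$, and by $1-\mu_i$ if $d=1$.
\end{enumerate}

Any two admissible orders are linked by exchanges. An exchange of two rows with the same $a-b$ preserves the inequalities in (E1), since
\[
|2\mu'-\mu-d|\le|\mu'-d|+|\mu'-\mu|\le a_q+(a_p-a_q).
\]
Such an exchange therefore preserves $\pi(\E)$. Two equal rows which pass a third row leave its label unchanged. So in (E5) the position of the pair among the rows with the same $a-b$ is immaterial.

\section{Jacquet modules}

The first lemma is also a consequence of the $p$-adic Kazhdan--Lusztig hypothesis. We give a direct proof.

\begin{lemma}\label{closure}
If $\sigma$ is an irreducible subquotient of $M(\pi)$, then $r_{\phi_\sigma}\ge r_{\phi_\pi}$.
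\end{lemma}

{\it Proof.} Put $\phi=\phi_\pi$. The sum $M_\phi$ of the standard modules of the $L$-packet of $\phi$ is stable. Its twisted endoscopic transfer is a twisted character of the standard module $M_\phi^{GL}$ of the general linear group \cite[\S2.2]{A}.

List the segments of $\phi_\sigma$ with negative center by increasing center, write each one in decreasing order, and call the resulting word $w$. By Frobenius reciprocity, the part of the Jacquet module of $M_\phi$ which begins with $w$ is a nonzero representation. Transfer is injective and commutes with Jacquet functors \cite[\S6]{X1}. Hence the supercuspidal Jacquet module of $M^{GL}_\phi$ contains a word $w\,w_0\,\tilde w$, where $\tilde w$ is $w$ reversed and dualized. The segments of $\phi$ and of $\phi_\sigma$ have the same union as multisets, namely the extended cuspidal support \cite{M2}. We may therefore distribute the letters of $w_0$ among the segments of $\phi_\sigma$ with center $0$. Now each letter belongs to a segment of $\phi_\sigma$, and the centers weakly increase along the word.

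Let $\Sigma=[\nu^x\rho,\nu^y\rho]$ have center $c$. Our word is a shuffle of the decreasing words of the segments of $\phi$. It therefore has $r_\phi(\Sigma)$ disjoint subwords equal to $\nu^y\rho,\dots,\nu^x\rho$. Take one of them. If its first letter belongs to a segment of $\phi_\sigma$ with center $\le c$, that segment contains $\Sigma$. Otherwise its last letter belongs to a segment with center $>c$, and this segment contains $\Sigma$. Different subwords give different segments, so $r_{\phi_\sigma}(\Sigma)\ge r_\phi(\Sigma)$. \hfill$\square$

\begin{lemma}\label{min}
Let $\tau$ and $\pi$ be irreducible representations of a general linear group and of $G$. Put $\Phi=\phi_\tau\oplus\phi_\pi\oplus\tilde\phi_\tau$. Every irreducible subquotient $\sigma$ of $\tau\rtimes\pi$ satisfies $r_{\phi_\sigma}\ge r_\Phi$. At least one has $\phi_\sigma=\Phi$, and for every such $\sigma$ the character $\ep_\sigma$ extends $\ep_\pi$.
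\end{lemma}

{\it Proof.} In the Grothendieck group, $M(\tau)\rtimes M(\pi)$ is a nonempty sum of standard modules with data $(\Phi,\ep')$, where $\ep'$ extends $\ep_\pi$ \cite[\S2.4]{A}. With Lemma \ref{closure}, this gives the inequality and the statement about characters.

A representation with parameter $\Phi$ occurs in $\tau'\rtimes\pi'$ for some irreducible subquotients $\tau'$ of $M(\tau)$ and $\pi'$ of $M(\pi)$. Let $\Phi'$ be the parameter formed from $\tau'$ and $\pi'$. The inequality just proved gives $r_\Phi\ge r_{\Phi'}$. By \cite{Z} and Lemma \ref{closure} we have $r_{\Phi'}\ge r_\Phi$, with equality only if $\tau'=\tau$ and $\pi'=\pi$. \hfill$\square$

\medskip

Apply Lemma \ref{min} to the irreducible representation $\tau_1\rtimes\pi_{gp}$ and to its involution. It shows that the summands of $\psi$ which are not of good parity contribute their own $L$-parameters to $\phi_\pi$, and those of their transposes to $\phi_{\hat\pi}$. They do not affect the characters. \emph{From now on we assume that $\psi$ has good parity.} The formulas of Theorems \ref{ThL} and \ref{ThA} then hold for every $\psi$, with labels attached to $\psi_{gp}$ only.

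\section{Height functions}

Fix $\rho$, and fix $N\ge\max(a_i+b_i)$ with $N\equiv d\pmod 2$. A \emph{vertex} is a pair of integers $a,b\ge0$ with $a+b\le N$ and $a+b\equiv d$. A \emph{face} is a pair $a,b\ge1$ with $a+b<N$ and $a+b\not\equiv d$. The \emph{columns} are the lines $a=\mathrm{const}$, and the \emph{diagonals} are the lines $a-b=\mathrm{const}$.

We use two admissible orders. The order $\prec_0$ is by increasing $a-b$, and $\prec_1$ is by increasing $a$. In both, ties are broken by decreasing $b$. In $\prec_0$, a point precedes the points that it properly contains. If $\pi=\pi(\E)$, the \emph{labels of $\pi$} are the labels $\lambda_i$ which $\E$ has after it is brought to the order $\prec_1$. By the next lemma they are well defined.

\begin{lemma}\label{exch}
Let the rows have labels $\mu_i$ in the order $\prec_0$. For a set of rows $X=\{i_1\prec_0\dots\prec_0i_k\}$ put $g(X)=s_{\mu_{i_k}}\cdots s_{\mu_{i_1}}$. After any sequence of exchanges leading to an admissible order $\prec$, the row $j$ has label
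\[
g(\{i: j\prec_0 i,\ i\prec j\})(\mu_j).
\]
\end{lemma}

{\it Proof.} We check that the formula is compatible with one exchange. Let $j\prec_0i$, and let $j$ come just before $i$ in $\prec$. Split the set attached to $j$ into the rows $X_1$ before $i$ and the rows $X_2$ after $i$ in $\prec_0$. The formula gives $j$ and $i$ the labels $g(X_2)g(X_1)\mu_j$ and $g(X_2)\mu_i$. After the exchange, only the expression for $j$ changes. It becomes $g(X_2)s_{\mu_i}g(X_1)\mu_j$, which is the reflection of the first label in the second. \hfill$\square$

\medskip

We also use the identity
\begin{equation}\label{braid}
s_\mu s_{\mu'}=s_{s_\mu(\mu')}s_\mu .
\end{equation}
It says that an exchange preserves the ordered product of the reflections in the two labels.

Let $P$ be a multiset of vertices. All functions on the vertices will have integer values, with value $0$ for $b=0$ and value $d$ for $a=0$. For such a function $f$, put
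\[
f^*(p)=s_{f(q_1)}\cdots s_{f(q_k)}f(p),
\]
where $q_1,\dots,q_k$ are the points of $P$ below $p$ in its column, listed from the bottom up with multiplicity. We call $f$ a \emph{height function} for $P$ if
\begin{equation}\label{height}
|f^*(a,b)-f(a+1,b\pm1)|=1
\end{equation}
whenever both points are vertices. A face $(a,b)$ is a \emph{jump} of $f$ if $f(a,b+1)\ne f(a,b-1)$. The difference is then $\pm2$, because both values are within $1$ of $f^*(a-1,b)$. Let $V(f)$ be the set of jumps.

For the proofs we need a second description. Given a function $h$, let $\E(P,h)$ consist of the rows $(p,h(p))$, $p\in P$, in the order $\prec_0$. Define $h^\circ$ like $h^*$, using diagonals in place of columns. Let $g_{x,y}=g(X_{x,y})$, where $X_{x,y}$ is the set of rows with $a\le x$ and $a-b\ge y$. Put
\[
f_h(a,b)=g_{a-1,a-b}\,h(a,b).
\]
By Lemma \ref{exch}, the labels of $\E(P,h)$ in the order $\prec_1$ are the values of $f_h$. For fixed labels the $g_{x,y}$ are fixed isometries. Hence $h\mapsto f_h$ is a bijection from the functions with given $\prec_0$-labels on $P$ to those with the corresponding $\prec_1$-labels. Adding two copies of a vertex to $P$ changes none of $f^*$, $h^\circ$, $f_h$.

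\begin{lemma}\label{diag}
The function $f=f_h$ is a height function if and only if, whenever the points involved are vertices,
\begin{equation}\label{hdiag}
|h(a,b)-h(a+1,b+1)|=1,\qquad |h^\circ(a,b)-h(a+1,b-1)|=1 .
\end{equation}
The face $(a,b)$ is a jump if and only if $h^\circ(a,b+1)\neq h(a,b-1)$. Moreover, $f(a,1)=h^\circ(a,1)$.
\end{lemma}

{\it Proof.} Pass from $\prec_0$ to $\prec_1$, exchanging each pair at most once. A row of $X_{x,y}$ is reflected only in rows of $X_{x,y}$. By \eqref{braid}, we may therefore compute $g_{x,y}$ in the order $\prec_1$, with the labels $f$. In that order, $X_{a,a-b}$ consists of $X_{a-1,a-b}$ followed by the rows of column $a$ from height $b$ downwards. So for $p=(a,b)$,
\[
f^*(p)=g_{a,a-b}\,h(p)=g_{a,a-b+2}\,h^\circ(p).
\]
On the other hand,
\begin{align*}
f(a+1,b+1)&=g_{a,a-b}\,h(a+1,b+1),\\
f(a+1,b-1)&=g_{a,a-b+2}\,h(a+1,b-1).
\end{align*}
This proves the first assertion. The same isometry $g_{a-1,a-b+1}$ takes $h^\circ(a,b+1)$ to $f(a,b+1)$ and $h(a,b-1)$ to $f(a,b-1)$, which proves the second. The third holds because the rows of $X_{a-1,a-1}$ all lie at $(a-1,0)$. \hfill$\square$

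\medskip

Follow the diagonal of $(a,b)$ down to an axis. The first condition in \eqref{hdiag} then gives
\begin{equation}\label{bounds}
|h(a,b)|\le b,\qquad |h(a,b)-d|\le a .
\end{equation}
The next lemma removes one jump.

\begin{lemma}\label{move}
Let $f_h$ be a height function for $P$, and let $Q=(a,b)$ be a jump. Put $T=(a,b+1)$, $D=(a,b-1)$, $L=(a-1,b)$ and $R=(a+1,b)$. Suppose that $T,D\in P$, and let $P'=P-T-D+L+R$. There is a height function $f_{h'}$ for $P'$ such that
\begin{enumerate}
\item[(i)] $V(f_{h'})=V(f_h)\setminus\{Q\}$, and $f_{h'}(x,1)=f_h(x,1)$ for all vertices $(x,1)$;
\item[(ii)] $\E(P,h)$ is obtained from $\E(P',h')$ by exchanges and one operation (E3).
\end{enumerate}
\end{lemma}

{\it Proof.} Write $h(D)=m$ and $h^\circ(T)=m+2\theta$. Along an edge of a diagonal, the increment of $h^\circ$ is $(-1)^k$ times that of $h$, where $k$ counts the points of $P$ on that diagonal below the upper end of the edge. So \eqref{hdiag} gives $h^\circ(L)=h(R)=m+\theta$.

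Define $h'=h-2\theta$ at $R$ and at the vertices above $R$ on its diagonal, and $h'=h$ elsewhere. On passing from $P$ to $P'$, the number $k$ changes only for the edges $LT$ and $DR$, and it changes by one there. The increment of $h$ changes only on $DR$, where its sign is reversed. Consequently $h'^\circ=h^\circ-2\theta$ at $T$ and above $T$ on its diagonal, and $h'^\circ=h^\circ$ elsewhere.

The two half-diagonals which have been shifted differ by the translation $(1,-1)$. So \eqref{hdiag} holds for $h'$. The difference $h^\circ(x,y+1)-h(x,y-1)$ changes only at the face $Q$, where it becomes $0$. Since $T$ has ordinate at least $2$, assertion (i) follows from Lemma \ref{diag}.

For (ii), reorder $\E(P,h)$ as follows. Move one row at $T$ to the end of its diagonal. On the next diagonal put one row at $D$ first, followed by the remaining rows by increasing $b$. By Lemma \ref{exch}, the two chosen rows are now the consecutive rows $(T,m+2\theta)$, $(D,m)$. The other rows have labels $h$ on the first of these diagonals and $h^\circ$ on the second.

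Reorder $\E(P',h')$ in the same way, with $L$ and $R$ as the chosen rows. They become $(L,m+\theta)$, $(R,m-\theta)$. All other rows have the same labels as before, because $h'=h$ on the first diagonal and $h'^\circ=h^\circ$ on the second. The two sequences differ by (E3). \hfill$\square$

\section{Arthur parameters and Langlands data}

Let $\pi\in\Pi_\psi$ have labels $\lambda_i$. For each $\rho$, let $\HH_\rho$ be the set of height functions for the multiset $\{p_i\}$ which satisfy $f(p_i)=\lambda_i$. Let $e(a)$ be the number of summands $\rho(a_i,b_i)$ of $\psi$ with $a_i<a$ and $b_i$ even. For a set $V$ of faces, write $\partial_\rho V=\sum_{Q\in V}\partial_\rho Q$.

\begin{theorem}\label{ThL}
The set $\HH_\rho$ is not empty. All $f\in\HH_\rho$ which minimize $\sum_{(a,b)\in V(f)}b$ have the same set of jumps $V_\rho$, and the following hold.
\begin{enumerate}
\item[(i)] The $L$-parameter of $\pi$ is $\phi_{\psi'}$, where $\psi'=\psi+\sum_\rho\partial_\rho V_\rho$.
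\item[(ii)] For all $a$ and $t$,
\[
\#\{b\ge t:(a,b)\in V_\rho\}=\min_{f\in\HH_\rho}\#\{b\ge t:(a,b)\in V(f)\}.
\]
\item[(iii)] Let $f$ be any minimizing function, and let $v(a)$ be the number of its jumps in column $a$. If $\rho\otimes S_a$ occurs in $\phi_\pi$, then
\begin{equation}\label{sign}
\ep_\pi(\rho\otimes S_a)=(-1)^{e(a)+v(a)}f(a,1).
\end{equation}
\end{enumerate}
\end{theorem}

{\it Proof.} Write $\pi=\pi(\E)$, with labels $\mu_i$ in the order $\prec_0$. Let $\Lambda$ be the sum of the $\rho(a,b)$, taken over all $\rho$ occurring in $\psi$ and all vertices with $ab\ne0$. The corresponding product $\tau$ of Speh representations is irreducible, with parameter $\phi_\Lambda$. By repeated use of (E5),
\begin{equation}\label{dec}
\tau\rtimes\pi=\bigoplus_h\pi(\E_h).
\end{equation}
Here $h$ stands for one function for each $\rho$, and $\E_h$ is $\E$ with two rows $(p,h(p))$ inserted at every vertex off the axes. The order is $\prec_0$. We need the following lemma.

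\begin{lemma}\label{loaded}
We have $\pi(\E_h)\ne0$ if and only if, for each $\rho$, we have $h(p_i)=\mu_i$ and the function $f_\rho=f_h$ lies in $\HH_\rho$. In that case $\pi(\E_h)$ has the $L$-parameter of
\[
\psi+2\Lambda+\sum_\rho\partial_\rho V(f_\rho),
\]
and its character is given by the right side of \eqref{sign}, with $f=f_\rho$.
\end{lemma}

{\it Proof.} Suppose that $\pi(\E_h)\ne0$. Rows at the same point are consecutive, so (E2) gives $h(p_i)=\mu_i$. We check \eqref{hdiag}. The two numbers compared there have different parities, so it is enough to bound their difference by $1$.

If one of the two vertices lies on an axis, the bound follows from $|\mu|\le b$ or from $|\mu-d|\le a$. Assume that neither does. A row at $(a+1,b+1)$ is adjacent to a row at $(a,b)$, so (E2) gives the first condition. For the second, move a row at $(a,b)$ to the end of its diagonal, and a row at $(a+1,b-1)$ to the beginning of its diagonal. They become adjacent, with labels $h^\circ(a,b)$ and $h(a+1,b-1)$, and (E2) applies again. Hence $f_h\in\HH_\rho$.

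Conversely, suppose that each $f_\rho$ lies in $\HH_\rho$. Add two rows of label $0$ at each vertex $(a,0)$, $a\geq1$; this has no effect. Now every vertex with $a\ge1$ carries at least two rows. A vertex is the top of at most one face and the bottom of at most one face. We can therefore apply Lemma \ref{move} to all the jumps, one after another. We arrive at a multiset $P'$ and a height function $f'$ without jumps.

The function $f'$ is constant on each column. Its value there is $0$ or $\pm1$, and $f'(a,1)=f_\rho(a,1)$. So in the order $\prec_1$ the final extended multi-segment satisfies (E4), and its $\pi^+$ is nonzero. By Lemma \ref{move}(ii), (E2) and (E3), this representation is $\pi^+(\E_h)$. By \eqref{bounds} and (E1), we get $\pi(\E_h)\ne0$. Removing the jump $Q$ added $\partial_\rho Q$ to the parameter, so the $L$-parameter is as stated.

By (E4) and \eqref{dict}, the character takes the value $(-1)^{e'}f_\rho(a,1)$ on $\rho\otimes S_a$. Here $e'$ counts the points of $P'$ with even ordinate in the columns to the left of $a$. Before the jumps were removed, this count was congruent to $e(a)$ modulo $2$. Removing a jump $(x,y)$ with $y$ odd deletes two such points from column $x$, and the parity is unchanged. Removing one with $y$ even creates such points in the columns $x-1$ and $x+1$. In this case $x\equiv a$, so the parity changes exactly when $x=a$. All faces of column $a$ have even $y$. Thus $e'\equiv e(a)+v(a)$. \hfill$\square$

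\medskip

We return to the theorem. Since $\tau\rtimes\pi\ne0$, each $\HH_\rho$ is nonempty. The $L$-parameter of $\partial_\rho(a,b)$ is
\[
\sum_{j=-(b-1)/2}^{(b-1)/2}\Big(\nu^j\rho\otimes(S_{a+1}+S_{a-1})-(\nu^{j+\frac12}\rho+\nu^{j-\frac12}\rho)\otimes S_a\Big).
\]
The $j$-th term is the union plus the intersection of two segments, minus the two segments themselves. Its function $r$ is $1$ on the segment $\Sigma_{a,j}$ of length $a+1$ and center $j$, and is $0$ on all other segments. So for $2j\equiv a+d$, Lemma \ref{loaded} gives
\begin{equation}\label{rank}
r_{\phi_{\pi(\E_h)}}(\Sigma_{a,j})=r_{\phi_\psi+2\phi_\Lambda}(\Sigma_{a,j})+\#\{b>2|j|:(a,b)\in V(f_\rho)\}.
\end{equation}

Apply Lemma \ref{min} to \eqref{dec}. Some constituent has parameter $\phi_\pi+2\phi_\Lambda$, and it minimizes all the numbers \eqref{rank} at once. This proves (i) and (ii) for its set of jumps $V_\rho$.

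The sum over $a$ and $j$ of the last term of \eqref{rank} is $\sum_{(a,b)\in V(f_\rho)}b$. A function which minimizes this sum must therefore minimize every term, and so its set of jumps is $V_\rho$. For any choice of minimizing functions, $\pi(\E_h)$ has parameter $\phi_\pi+2\phi_\Lambda$. Its character then extends $\ep_\pi$ by Lemma \ref{min}, and this gives (iii). \hfill$\square$

\medskip

In particular $r_{\phi_\pi}\ge r_{\phi_\psi}$, which is the inequality of \cite{HLLZ}. Formula \eqref{rank} gives the exact difference.

\begin{corollary}\label{Lpacket}
We have $\phi_\pi=\phi_\psi$ if and only if, for each $\rho$, the labels satisfy $|\lambda_i|\le1$ and depend only on $a_i$. The representation with Langlands data $(\phi_\psi,\ep)$ has labels
\[
\lambda_i=\begin{cases}0,& b_i\text{ even},\\ (-1)^{e(a_i)}\ep(\rho\otimes S_{a_i}),& b_i\text{ odd}.\end{cases}
\]
\end{corollary}

{\it Proof.} If $\phi_\pi=\phi_\psi$, then $V_\rho$ is empty by \eqref{rank}. A minimizing function is then constant on columns, and \eqref{sign} gives its values. The converse is (E4) with (E1). The $L$-packet of $\phi_\psi$ lies in $\Pi_\psi$ by \cite[Proposition 7.4.1]{A}. \hfill$\square$

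\medskip

This criterion is that of \cite[\S10]{HLL}.

We now solve the minimum problem. By an \emph{interval} we mean a set of consecutive integers of one parity. For all $f\in\HH_\rho$ we have $f^*(p)=\gamma_pf(p)$, where the isometry $\gamma_p$ depends only on the labels. Let $C(p)$ be the one-point set given by the prescribed value if $p$ is one of the $p_i$ or lies on an axis. Otherwise let $C(a,b)=b+2\Z$. Write $X^\pm=X+\{-1,1\}$. Working from the left and from the right respectively, define intervals
\begin{align*}
I_l(p)&=C(p)\cap\bigcap_{q=(a-1,b\pm1)}(\gamma_qI_l(q))^\pm,\\
I_r(p)&=C(p)\cap\bigcap_{q=(a+1,b\pm1)}\gamma_p^{-1}(I_r(q)^\pm),
\end{align*}
where $p=(a,b)$ and $q$ runs over vertices. Let $I(a,b)$ be the set of $x\in b+2\Z$ which lie within $|b-b'|$ of $I_l(a,b')\cap I_r(a,b')$ for every vertex $(a,b')$.

\begin{proposition}\label{sweep}
Start at the top vertex of column $a$ with $J$ equal to its interval $I$, and go down. On reaching the vertex $(a,b)$, replace $J$ by $J\cap I(a,b)$ if this set is nonempty. If it is empty, mark the face $(a,b+1)$ and replace $J$ by the point of $I(a,b)$ nearest to $J$. The marked faces are the elements of $V_\rho$ in column $a$.
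\end{proposition}

{\it Proof.} Call a sequence $(x_b)$ on the column \emph{slow} if $|x_{b+2}-x_b|\le2$. The restriction of any $f\in\HH_\rho$ is slow and lies in $I_l\cap I_r$, hence in $I$. We claim that, conversely, every slow sequence in $I_l\cap I_r$ extends to an element of $\HH_\rho$.

A reflection in a label fixes the value at its own vertex. So, for values in the sets $C(p)$, the function $f$ is slow on a column if and only if $f^*$ is. To extend to the right we must choose $f(a+1,b)$ in $I_r(a+1,b)$ and in the sets $\{f^*(a,b\pm1)\}^\pm$. These intervals meet pairwise, so they have a common point. The new column is slow, since consecutive values are within $1$ of the same number. We continue by induction. To extend to the left, choose $f^*(q)\in\gamma_qI_l(q)$ in the same way. This proves the claim.

The endpoints of $I(a,b)$ move by at most $2$ at each step. Hence a slow sequence in $I$ which is defined down to some vertex can always be continued. Let $k$ be the number of faces marked when we have reached $p$. We show by induction that the least number of jumps of such a sequence ending at $x\in I(p)$ is $k+\frac12\operatorname{dist}(x,J)$.

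The point of the previous interval nearest to $x$ is within $2$ of $x$, and it lies between $x$ and the previous $J$. So the formula holds with the previous $k$ and $J$. Updating $k$ and $J$ does not change its value, because the previous $J$ either meets $I(p)$ or is at distance exactly $2$ from it. Thus $k$ is the least possible number of jumps above $p$, and we conclude by Theorem \ref{ThL}(ii). \hfill$\square$

\section{Arthur parameters and Aubert involution: The general case}

Define $\kappa_j$ from the labels of $\pi$ by \eqref{kappa}, listing $i_1,\dots,i_k$ in the order $\prec_1$.

\begin{theorem}\label{ThA}
Let $\pi\in\Pi_\psi$. The label of $\hat\pi\in\Pi_{\psi^t}$ at $(b_j,a_j)$ is
\[
\hat\lambda_j=\begin{cases}(-1)^{n_\rho-1}\kappa_j,& d=0,\\ 1-\kappa_j,& d=1.\end{cases}
\]
Let $\hat V_\rho$ be the set of jumps which Theorem \ref{ThL} attaches to $\psi^t$ and these labels. Put $\hat\psi=\psi^t+\sum_\rho\partial_\rho\hat V_\rho$.
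\begin{enumerate}
\item[(i)] The $L$-parameter of $\hat\pi$ is $\phi_{\hat\psi}$. Its character is given by \eqref{sign}, applied to $\psi^t$ and the labels $\hat\lambda_j$.
\item[(ii)] The representation $\hat\pi$ has an $A$-parameter if and only if $\hat\psi$ has no negative coefficient. That parameter is then $\hat\psi$.
\item[(iii)] Symmetry holds if and only if, for each $\rho$,
\[
|\kappa_j-d|\le1\ \text{ for all }j,\qquad \kappa_i=\kappa_j\ \text{ whenever }b_i=b_j .
\]
\end{enumerate}
\end{theorem}

{\it Proof.} To find $\hat\lambda_j$ we pass from $\prec_1$ to $\prec_0$, apply (E6), and pass to the order $\prec_1$ for $\psi^t$. The map on labels in (E6) is an isometry. It commutes with exchanges, so we may apply it last. Read backwards and transposed, the final order is the order by decreasing $b$, with ties broken by increasing $a$.

The first stage exchanges the pairs with $0<a_j-a_i\le b_j-b_i$. The second exchanges those with $0<b_j-b_i<a_j-a_i$. In both stages the row $j$ moves in front of $i$ and is reflected in it. Altogether, each pair with $a_i<a_j$ and $b_i<b_j$ is exchanged once, and no other pair is exchanged.

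Fix $j$, and let $Y=\{i_1,\dots,i_k\}$ as in \eqref{kappa}. A row of $Y\cup\{j\}$ is reflected only in rows of $Y$. By \eqref{braid}, the ordered product $g=s_{\lambda_{i_1}}\cdots s_{\lambda_{i_k}}$ of the reflections of $Y$ stays constant throughout. So does the product for $Y\cup\{j\}$. The row $j$ starts after all of $Y$ and ends before all of $Y$. Its final label $\kappa$ therefore satisfies $g\,s_{\lambda_j}=s_\kappa\, g$. Hence $\kappa=g(\lambda_j)=\kappa_j$, which gives $\hat\lambda_j$.

Now (i) is Theorem \ref{ThL} for $\hat\pi$. Part (ii) follows because $\psi\mapsto\phi_\psi$ is injective on virtual parameters. Part (iii) is Corollary \ref{Lpacket} for $\hat\pi$, since $|\hat\lambda_j|=|\kappa_j-d|$. \hfill$\square$

\medskip

With the labels of Corollary \ref{Lpacket}, the theorem applies to the base point and to every other member of the $L$-packet of $\phi_\psi$. For tempered $\psi$ it gives the Langlands data of the involutions of all tempered representations.

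\begin{corollary}\label{same}
Suppose that, for each $\rho$, all $b_i$ have the same parity. Then symmetry holds for the base point of $\psi$.
\end{corollary}

{\it Proof.} For each $\rho$ the labels are all $0$ or all $1$. So $\kappa_j=\lambda_j$, and the conditions of Theorem \ref{ThA}(iii) hold. \hfill$\square$

\section{Arthur parameters and Aubert involution: One nontempered summand}

We now replace $S_2$ in \eqref{ban} by any $S_l$, and we let the tempered part be arbitrary.

\begin{theorem}\label{ThO}
Let $\psi=\rho(k,l)\oplus\psi_0$ have good parity, with $\psi_0$ tempered, and let $\pi$ be its base point. If $l$ is odd, symmetry holds.

Suppose that $l$ is even. Let $m$ be the number of summands $\rho(x,1)$ of $\psi_0$ with $x<k$. Let $c$ be the largest such $x$, with $c=0$ if $m=0$. Say that {\rm(U)} holds if $\psi_0$ has a summand $\rho(x,1)$ with $x>k$. Then $\hat\pi$ has the $L$-parameter of $\psi^t+\partial_\rho X$, where the set $X$ consists of
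\begin{enumerate}
\item[(i)] the face $(1,c+1)$, if {\rm(U)} holds and either $k$ is odd or $m>0$;
\item[(ii)] the face $(l,1)$, if $k$ is even and $m$ is odd;
\item[(iii)] the face $(2,1)$, if $k$ is even, $m$ is odd and {\rm(U)} holds.
\end{enumerate}
\end{theorem}

{\it Proof.} For odd $l$, use Corollary \ref{same}. Let $l$ be even, so that $d\equiv k$. For $\rho'\ne\rho$ all $\kappa_j$ equal $1$, and the function which is $1$ or $0$ on each column, according to its parity, has no jumps. So only $\rho$ contributes. On $\rho(x,1)$ we have $\kappa=1$ for $x<k$ and $\kappa=-1$ for $x>k$. On $\rho(k,l)$ we have $\kappa=1-(-1)^m$. In each case below we exhibit a height function with jump set $X$ and show that it is minimizing.

Let $k$ be odd. The labels of $\hat\pi$ are $0$ at $(1,x)$ for $x<k$, $2$ at $(1,x)$ for $x>k$, and $(-1)^m$ at $(l,k)$. On column $1$ let $f=0$, except that $f=2$ for $b>c$ if (U) holds. On that column $f^*$ takes only the values $0$ and $2(-1)^m$. Let $f=(-1)^m$ on the even columns $a\ge2$, and $f=0$ on the odd columns $a\geq3$. Then \eqref{height} holds and $V(f)=X$. If (U) holds, every height function with these labels has a jump in column $1$ above height $c$. So $f$ is minimizing.

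Let $k$ be even. Changing the sign of all labels does not change the jumps, so we may use the labels $\kappa$. On column $1$ let $f=1$, except that $f=-1$ for $b>c$ if (U) holds. On that column $f^*$ equals $1$, except that under (U) it equals $1-2(-1)^m$ for $b>c$. Let $f=1$ on the odd columns $a\ge3$. On the even columns let $f=0$, with two exceptions when $m$ is odd: put $f=2$ for $b\ge2$ on column $l$, and also on column $2$ if (U) holds. Again \eqref{height} holds and $V(f)=X$.

Let $f'$ be any height function with these labels. If (U) holds and $m>0$, it jumps in column $1$ above height $c$. If $m$ is odd, it jumps in column $l$, since $f'(l,k)=2$. If $m$ is odd and (U) holds, let $x$ be the smallest index above $k$. Then $f'^*(1,x)=3$, so $f'(2,x-1)\ge2$ and $f'$ jumps in column $2$. Hence $f$ is minimizing. \hfill$\square$

\begin{corollary}\label{recover}
In Theorem \ref{ThO}, let $G=SO(2n+1,F)$ and let $\psi_0$ be the parameter of a generic supercuspidal representation. Symmetry fails if and only if $l$ is even and $\rho$ occurs in $\psi_0$. In that case $k$ is even, and $\hat\pi$ has the $L$-parameter of
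\[
\psi_0+\rho(l,k)-\rho(l,2)+\rho(l-1,1)+\rho(l+1,1).
\]
This is an $A$-parameter if and only if $k=2$.
\end{corollary}

{\it Proof.} The parameter $\psi_0$ is a sum of distinct summands $\rho'(1,1)$. So (U) fails and $m\le1$. \hfill$\square$

\medskip

\noindent{\bf Remark 7.1.} For $l=2$, Corollary \ref{recover} gives Theorems 4.1(ii), 5.1(ii) and 6.1(iii) of \cite{B}. Take $k=l=2$, with $\rho$ occurring in $\psi_0$. The labels of $\hat\pi$ are $-1$ at $(1,1)$ and $-2$ at $(2,2)$. Formula \eqref{sign} gives $\ep(\rho\otimes S_1)=-1$ and $\ep(\rho\otimes S_3)=1$. This is the nongeneric tempered representation of \cite[Remark 6.1]{B}.

In the remaining cases considered in \cite{B}, the summand $\rho\otimes S_k\otimes S_2$ is orthogonal and occurs once. There $\phi_\psi$ is an $L$-parameter of $SO(2n+1,F)$, but $\psi$ does not take values in $Sp(2n,\mathbb C)$. Such a $\psi$ has no $A$-packet, and it is not covered by our theorems.

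\end{document}
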